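\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,parskip,amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\let\phi\varphi
\DeclareMathOperator{\CBB}{CBB}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
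\DeclareMathOperator{\md}{md}
\setlist[enumerate,1]{label=(\roman*)}

\title{Distributional and Alexandrov curvature bounds\\ for Geroch--Traschen metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Riemannian metric of low regularity can satisfy a sectional curvature bound in the sense of distributions or in the sense of triangle comparison. We decide all four implications between these conditions for continuous metrics in $H^1_\loc$, without assuming completeness. Lower bounds are equivalent, and the implication from distributional to Alexandrov bounds holds even for discontinuous Geroch--Traschen metrics. An Alexandrov upper bound implies the distributional one. The converse holds on surfaces and fails in every dimension $n\ge3$; in the Sobolev classes $W^{s,p}_\loc$ with $s\ge1$ and $sp>n$ it holds exactly when $(s-1)p\ge n-2$. In particular, we prove a conjecture of Er\"os, Kunzinger, Ohanyan and Vardabasso.
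\end{abstract}

\tableofcontents

\section{Introduction}

On a smooth Riemannian manifold, a bound on the sectional curvature can be read off either from the curvature tensor or from the shape of small triangles. Both descriptions remain meaningful for rough metrics. Triangle comparison needs only a distance, and leads to the conditions $\CBB(k)$ and $\CAT(k)$ of Alexandrov geometry \cite{AKP}. The curvature tensor exists as a distribution if the metric is locally bounded, uniformly nondegenerate and of class $H^1_\loc$. These are the metrics of Geroch and Traschen \cite{GT,LM}.

Er\"os, Kunzinger, Ohanyan and Vardabasso \cite{EKOV} defined distributional sectional curvature bounds for continuous metrics of this class. For $g\in C^1$ they proved that such a bound implies the Alexandrov bound with the same constant. For Lipschitz metrics they obtained Alexandrov bounds with uncontrolled local constants. They conjectured the converse for $C^1$-metrics \cite[Conj.\ 4.1]{EKOV}, and named the equivalence for all continuous Geroch--Traschen metrics as the final goal.

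We settle both questions. A distributional lower bound by $k$ implies the local $\CBB(k)$ condition for \emph{every} Geroch--Traschen metric, continuous or not (Theorem \ref{thm:lower}). For continuous Geroch--Traschen metrics, local $\CBB(k)$ and $\CAT(k)$ bounds imply the corresponding distributional bounds (Theorem \ref{thm:converse}). The remaining implication, from a distributional upper bound to $\CAT(k)$, holds for all continuous Geroch--Traschen metrics only in dimension $n=2$. For $s\ge1$, $1<p<\infty$ and $sp>n$, it holds for all metrics in $W^{s,p}_\loc$ if and only if
\[
(s-1)p\ge n-2
\]
(Theorem \ref{thm:upper} and Subsection \ref{sec:examples}). This includes all $H^s_\loc$-metrics with $s>n/2$.

The closest work besides \cite{EKOV} concerns lower bounds. Mondino and Ryborz \cite{MR} identified distributional lower Ricci bounds for continuous Geroch--Traschen metrics with the RCD condition, up to a volume growth assumption. A recent preprint of OpenAI \cite{OAI} characterizes Alexandrov spaces among complete noncollapsed RCD spaces by a lower bound on Gigli's curvature tensor, which is defined through the test fields of the RCD calculus. For complete continuous metrics these two results suggest another route to the equivalence of lower bounds, once the two distributional tensors are matched. Our proofs are local and use neither result. They share with \cite{OAI} the passage from an index inequality, tested on countably many fields, to Hessian comparison, and the use of integrated fourth order expansions in the converse. For upper bounds, it is known from gluings \cite{Kos}, warped products \cite{AB} and quasihyperbolic metrics \cite{IP} that the intrinsic curvature of a singular stratum imposes an additional condition. Our examples rest on this phenomenon, and Theorem \ref{thm:upper} identifies the Sobolev regularity that excludes it.

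The main difficulty is that mollification preserves a curvature bound only up to an error that is small in $L^1$. Such an error says nothing about an individual geodesic. For lower bounds we use an equation of mean curvature type to construct families of geodesics that do not concentrate. For upper bounds we integrate the error over minimal discs, which serve as tests for the $\CAT$ condition as in \cite{LW,LS}.

Section \ref{sec:prelim} fixes the setting and estimates the mollification error. Section \ref{sec:forward} derives Alexandrov bounds from distributional ones and contains the counterexamples. Section \ref{sec:converse} proves the converse, and Section \ref{sec:outlook} records what remains open.

\section{Preliminary notions and results}\label{sec:prelim}

\subsection{Low regularity metrics and distributional bounds}

Throughout, $M$ is a connected smooth manifold of dimension $n\ge2$, and $k\in\R$.

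\begin{Definition}[Geroch--Traschen metrics]
A \emph{Geroch--Traschen metric} is a Riemannian metric $g\in H^1_\loc$ such that $g$ and $g^{-1}$ are locally bounded. Its distance is
\[
d(x,y)=d_g(x,y):=\sup\{u(x)-u(y): u\text{ locally Lipschitz},\ |\nabla u|_g\le1\text{ a.e.}\}.
\]
\end{Definition}

This is a length metric, locally bi-Lipschitz to the Euclidean one, and $d_p:=d(p,\cdot)$ satisfies $|\nabla d_p|_g\le 1$ a.e.; see \cite{DP}. If $g$ is continuous, $d$ is the usual infimum of lengths, and in a chart $d(y,z)=(1+o(1))|y-z|_{g(x)}$ as $y,z\to x$, locally uniformly in $x$.

In a chart, let $\Gamma\in L^2_\loc$ denote the Christoffel symbols. For constant vectors $v,w$ the distribution $\cR(v,w):=g(\mathrm{Riem}(v,w)w,v)$ is given by
\begin{equation}\label{eq:R}
\begin{split}
\cR(v,w)&=L(v,w)+|\Gamma(v,w)|_g^2-g(\Gamma(v,v),\Gamma(w,w)),\\
L(v,w)&:=\partial_v\partial_w g(v,w)-\tfrac12\partial_v^2g(w,w)-\tfrac12\partial_w^2g(v,v).
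\end{split}
\end{equation}
This determines a tensor distribution \cite{LM}. Put $S(v,w):=\cR(v,w)-k|v\wedge w|_g^2$.

\begin{Definition}[Distributional bounds, \cite{EKOV}]
We write $\sec\ge k$ (resp.\ $\sec\le k$) if the distribution $S(X,Y)$ is nonnegative (resp.\ nonpositive) for all smooth vector fields $X,Y$.
\end{Definition}

It suffices to test constant fields in charts, because the mollified coefficients of $S$ then satisfy the inequality pointwise.

All our assertions are local. Truncating competitors by Euclidean cones shows that distances near a point depend only on $g$ near that point. It also shows that functions with $|\nabla u|_g\le1$ on a neighborhood of the point are $1$-Lipschitz for $d$ on a fixed smaller one. In the proofs we therefore choose a chart, interpolate with the Euclidean metric, and assume the following: \emph{$g$ is a bounded, uniformly positive, $10\mathbb Z^n$-periodic metric on $\R^n$, the hypotheses hold on $B_3$, and the conclusion is to be proved near $0$.} Here $B_r(x)$ and $B_r=B_r(0)$ are Euclidean balls. Constants $C$ may depend on $n$, $k$ and the bounds for $g^{\pm1}$.

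\subsection{Regularization techniques}

Let $g_\eps:=g*\rho_\eps$, where $\rho_\eps\ge0$ is a standard mollifier supported in $B_\eps$ and $\eps<1$. Then $g_\eps\to g$ boundedly a.e.\ and in $H^1_\loc$, and the Christoffel symbols $\Gamma_\eps$ of $g_\eps$ converge to $\Gamma$ in $L^2_\loc$. Write
\[
\osc_\eps F(x):=\inf_{c}\Big(\fint_{B_\eps(x)}|F-c|^2\Big)^{1/2}.
\]

\begin{Lemma}[Mollification error]\label{lem:moll}
If $\sec\ge k$ (resp.\ $\le k$), then $\sec_{g_\eps}\ge k-e_\eps$ (resp.\ $\le k+e_\eps$) on $B_2$, where
$e_\eps:=C\big((\osc_\eps\Gamma)^2+(\osc_\eps g)^2\big)$. Moreover, $e_\eps\to0$ in $L^1(B_2)$.
\end{Lemma}

\begin{proof}
Let $v,w$ be Euclidean orthonormal. Both $L$ and $g\Gamma$ are linear in $g$, so they commute with mollification. Let $A,B$ be among the fields $\Gamma(\cdot,\cdot)$ in \eqref{eq:R}, and let $A_\eps,B_\eps$ be their counterparts for $g_\eps$. Then $g_\eps A_\eps=(gA)*\rho_\eps$, and therefore
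\[
\big(g(A,B)*\rho_\eps-g_\eps(A_\eps,B_\eps)\big)(x)=\int\rho_\eps(x-y)\,g_y\big(A(y)-A_\eps(x),B(y)-B_\eps(x)\big)\,dy.
\]
Since $A_\eps(x)$ minimizes $c\mapsto\int\rho_\eps(x-y)|A(y)-c|^2_{g_y}dy$, the right side is at most $C(\osc_\eps\Gamma)^2$ in absolute value. Likewise $|v\wedge w|_g^2*\rho_\eps-|v\wedge w|^2_{g_\eps}$ is a combination of covariances of entries of $g$, and is bounded by $C(\osc_\eps g)^2$. The sign of $S(v,w)*\rho_\eps$ gives the first claim. The second is continuity of translations in $L^2$.
\end{proof}

\subsection{Synthetic sectional curvature bounds}

Geodesics are always minimizing. We write $\varpi^k$ for the diameter of the model plane of curvature $k$, and $\tilde\measuredangle$ for its comparison angles. A space is \emph{locally $\CBB(k)$} if every point has a neighborhood in which
\begin{equation}\label{eq:CBB}
\tilde\measuredangle(x_0;x_1,x_2)+\tilde\measuredangle(x_0;x_2,x_3)+\tilde\measuredangle(x_0;x_3,x_1)\le2\pi .
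\end{equation}
It is \emph{locally $\CAT(k)$} if every point has a $\CAT(k)$ neighborhood, and \emph{variably $\CAT$} if $k$ may depend on the point. We freely use the equivalent forms of these conditions for locally compact length spaces \cite[Ch.\ 8, 9]{AKP}.

Let $\sn_k$ solve $y''+ky=0$, $y(0)=0$, $y'(0)=1$, and put $\ct_k:=\sn_k'/\sn_k$ and $\md_k(t):=\int_0^t\sn_k$. For small model triangles, the law of cosines gives
\begin{equation}\label{eq:cos}
c^2=a^2+b^2-2ab\cos\theta-\tfrac k3a^2b^2\sin^2\theta+O\big((a+b)^6\big).
\end{equation}

\section{From distributional bounds to Alexandrov bounds}\label{sec:forward}

\subsection{Lower curvature bounds}

\begin{Theorem}[Distributional lower bounds imply locally $\CBB$]\label{thm:lower}
Let $g$ be a Geroch--Traschen metric on $M$, not necessarily continuous or complete. If $\sec\ge k$, then $(M,d_g)$ is locally $\CBB(k)$.
\end{Theorem}

We first construct a solution of the eikonal equation whose Laplacian is bounded above. We approximate it by an equation in which both the flux and its divergence are bounded, so that the error $e_\eps$ only ever meets bounded factors.

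\begin{Proposition}\label{prop:eikonal}
Assume $\sec\ge k$ and let $p\in B_1$. There is a Lipschitz function $u\ge0$ on $B_2$ with $u(p)=0$ and $|\nabla u|_g=1$ a.e.\ such that $\Delta_gu$ is, in the weak sense, locally bounded above on $B_2\setminus\{p\}$.
\end{Proposition}

\begin{proof}
\emph{Step 1: An auxiliary equation.} Fix $0<r<1/2$ and put $c:=2^{-1/4}$. On the torus $\R^n/10\mathbb Z^n$ choose a smooth $V$ with $c\le V\le1$, $V=1$ on $B_r(p)$ and $V=c$ outside $B_{2r}(p)$. For $\lambda\ge1$ choose $\eps<1/\lambda$ with $\int_{B_2}e_\eps\le \exp(-\lambda)$. Before passing to the limit, all metric quantities refer to $g_\eps$. Consider on the torus the equation
\begin{equation}\label{eq:pde}
h:=\dv X=u+\lambda(V-W^{-1/2}),\qquad W:=\sqrt{1+|\nabla u|^2},\quad X:=\nabla u/W .
\end{equation}
Let $a:=\mathrm{Id}-X\otimes X$, so that $0<a\le\mathrm{Id}$. The endomorphism $\nabla X=W^{-1}a\Hess u$ has real eigenvalues, and $\nabla_XX=W^{-1}a\nabla W$. The identity $\dv\nabla_XX=X(\dv X)+\operatorname{tr}((\nabla X)^2)+\Ric(X,X)$ thus gives
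\begin{equation}\label{eq:bochner}
\dv(W^{-1}a\nabla W)\ge X(h)+h^2/n+\Ric(X,X).
\end{equation}
By the maximum principle, solutions satisfy $0\le u\le\lambda$. Since $X(u)=W-1/W$, at a maximum of $W$ inequality \eqref{eq:bochner} yields $W-1/W\le\lambda|\nabla V|+\max|\Ric|$. These bounds hold uniformly for the potentials $1-t+tV$, $t\in[0,1]$, and imply estimates of all orders \cite[Ch.\ 6, 13]{GiTr}. The linearized operator has zeroth order coefficient $-1$ and is invertible, and $u=0$ is a solution for $t=0$. The continuity method gives a smooth solution $u=u_\lambda$ of \eqref{eq:pde}. As $h\ge-\lambda$, it satisfies
\begin{equation}\label{eq:W}
\int W\le\int(1+X(u))=\int(1-uh)\le C\lambda^2 .
\end{equation}

\emph{Step 2: An integral estimate.} Put $P:=\lambda(c-W^{-1/2})$. Then $P\le\lambda$ and $h=P+u+\lambda(V-c)\ge P$. Where $P>0$ we have $W>\sqrt2$, hence $X(u)\ge W/2$. On $B_2\cap\{P>0\}$, Lemma \ref{lem:moll} and \eqref{eq:bochner} give
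\[
\frac2\lambda\dv(W^{1/2}a\nabla P)\ge X(P)+\frac{h^2}n+\frac W2-\lambda|\nabla V|-C(1+e_\eps).
\]
Let $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$, let $m\ge2n$, and put $\eta:=\zeta^4$ and $F:=\eta P_+$. Multiply by $\psi:=\eta^2F^m$ and integrate. After integrating by parts and completing the square in $\nabla P$, the left side is at most
\[
I:=\frac{2m}\lambda\int W^{1/2}P_+F^m|\nabla\eta|^2 .
\]
On the right side,
\[
\int\psi X(P)=-\frac1{m+1}\int\psi Ph-\frac{m+2}{m+1}\int F^{m+1}X(\eta).
\]
Using $h\ge P$, $|X|\le1$ and $\psi\le F^m\le\lambda^m$, we obtain
\[
\frac1{2n}\int\psi(P^2+W)\le I+\int\big(2|\nabla\eta|F+\lambda|\nabla V|+C\big)F^m+C\lambda^m\exp(-\lambda).
\]
The integrand of $I$, including its prefactor, is at most $16m|\nabla\zeta|^2\lambda^{-1}\zeta^{-2}\psi(P^2+W)$. Where $\zeta^2\ge C_{m,\zeta}/\lambda$, it is absorbed by half of the left side. Elsewhere $F\le C'_{m,\zeta}/\lambda$, so by \eqref{eq:W} the rest of $I$ is $O(\lambda^{2-m})$. The second integrand on the right is at most $F^{m+2}/(8n)+A^{m+2}$, where
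\[
A:=C_\zeta\big(1+\lambda\sup\nolimits_{\operatorname{supp}\zeta}|\nabla V|\big)^{1/2}\ge1.
\]
Since $\psi P^2=F^{m+2}$, we conclude that for $\lambda\ge\lambda_0(m,\zeta)$,
\begin{equation}\label{eq:main}
\int\big(F^{m+2}+\eta^2F^mW\big)\le CA^{m+2},
\end{equation}
with $C$ and $C_\zeta$ independent of $m$, $r$ and $\lambda$.

\emph{Step 3: The limit $\lambda\to\infty$.} For $\tau>0$ we have $P\ge c_\tau\lambda$ on $\{W\ge\sqrt2+\tau\}$, with $c_\tau>0$. By \eqref{eq:main}, the integral of $\eta^{m+2}W$ over this set is $O(\lambda^{1-m/2})$. Hence $(|\nabla u_\lambda|-1)_+\to0$ in $L^1_\loc(B_2)$. In particular, the gradients are locally equi-integrable.

On $B_r(p)$ both summands of $h=u_\lambda+\lambda(1-W^{-1/2})$ are nonnegative, and $\int_{B_r(p)}h\le C$ because $|X|\le1$. So $X\to0$ in measure there, and $0\le\int\phi u_\lambda\le-\int X(\phi)\to0$ for $0\le\phi\in C_c^\infty(B_r(p))$. By Poincar\'e's inequality, a subsequence of $u_\lambda$ converges in $L^1_\loc(B_2)$, and weakly in $W^{1,1}_\loc(B_2)$, to a function $u^r\ge0$ with $|\nabla u^r|_g\le1$ and $u^r=0$ on $B_r(p)$.

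On $G:=B_2\setminus\overline{B_{2r}(p)}$ we have $h=P+u_\lambda$, and $A=C_\zeta$ if $\zeta$ is supported in $G$. So a subsequence of $P_+$ has a weak limit $\bar P$ in $L^2_\loc(G)$. Letting $m\to\infty$ in the resulting bounds for $\|\eta\bar P\|_{m+2}$ gives $\eta\bar P\le C_\zeta$. As $|\int\phi h|\le\int|\nabla\phi|$ for every test function, $P$ and $h$ are bounded in $L^1_\loc(G)$. It follows that $W\to\sqrt2$ locally in measure, and that $\sqrt2X-\nabla u_\lambda\to0$ in $L^1_\loc(G)$. Thus $\sqrt2X$ converges weakly to the $g$-gradient $\nabla u^r$, and
\begin{equation}\label{eq:lap}
\Delta_gu^r\le\sqrt2\,(u^r+\bar P)\quad\text{on }G.
\end{equation}
Now test $\dv X=h$ with the product of $\phi\in C_c^\infty(G)$ and the truncation of $u_\lambda-u^r$ at $\pm\tau$. The integral of $\phi X(u_\lambda-u^r)$ over $\{|u_\lambda-u^r|<\tau\}$ is then $O(\tau)$, uniformly in $\lambda$. Over the complement it tends to zero by equi-integrability. Hence $\int\phi X(u_\lambda-u^r)\to0$. Since $\sqrt2X(u_\lambda)\to1$ and $\sqrt2X(u^r)\rightharpoonup|\nabla u^r|_g^2$, we get $|\nabla u^r|_g=1$ a.e.\ on $G$.

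\emph{Step 4: The limit $r\to0$.} A subsequence of $u^r$ converges uniformly to some $u$. The bound \eqref{eq:lap} is uniform in $r$ on compact subsets of $B_2\setminus\{p\}$, so it passes to $u$. It also shows that the $\Delta_gu^r$ are measures of locally uniformly bounded mass there. Testing them with $\phi\cdot(u^r-u)$ gives $|\nabla u|_g=1$ a.e., as before.
\end{proof}

We use a variant of the test plans of \cite{AGS}. A \emph{plan} is a finite Borel measure $\pi$ on $C([0,T],\R^n)$, concentrated on uniformly bounded and uniformly Lipschitz curves, such that for some $C_\pi$
\[
\int F(\gamma_t)\,d\pi\le C_\pi\int F\,dx\qquad\text{for all }t\in[0,T]\text{ and all Borel }F\ge0 .
\]
For $q<\infty$, convergence $F_j\to F$ in $L^q_\loc$ implies $F_j(\gamma_t)\to F(\gamma_t)$ in $L^q(\pi)$, uniformly in $t$. By mollification, $t\mapsto F(\gamma_t)$ is therefore continuous into $L^q(\pi)$, and every $F\in H^1_\loc$ obeys the chain rule along a.e.\ curve. Restrictions of $\pi$ to Borel sets are plans with the same constant. So are its images under $\gamma\mapsto\gamma+sY$, for a fixed smooth $Y\colon[0,T]\to\R^n$. We write $\cE(\gamma):=\frac12\int_0^T|\dot\gamma|_g^2\,dt$.

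\begin{Lemma}\label{lem:plan}
Assume $\sec\ge k$. If $U$ is a sufficiently small ball about $0$ and $p\in U$, then $|\nabla d_p|_g=1$ a.e.\ on $U$. For $T>0$ and $0\le\phi\in C_c^\infty(U\cap\{d_p>T\})$ there is a plan with initial distribution $\phi\,dx$, almost every curve of which is a unit speed geodesic of $d$, belongs to $H^2$, and satisfies
\[
\dot\gamma=-\nabla d_p(\gamma),\qquad|\dot\gamma|_g=1,\qquad\ddot\gamma=-\Gamma(\dot\gamma,\dot\gamma).
\]
\end{Lemma}

\begin{proof}
Let $u$ be as in Proposition \ref{prop:eikonal}. Choose $\tau>0$ with $d_p>T+\tau$ on $\operatorname{supp}\phi$, and $\zeta\in C_c^\infty(B_2\setminus\{p\})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1\cap\{d_p\ge\tau\}$. Put $b:=-\zeta\nabla u$ and $\vartheta:=\sqrt{\det g}$. The Euclidean divergence of $\vartheta b$ is at least $-C_\zeta\vartheta$. Hence the flows of the smooth fields $((\vartheta b)*\rho_\eps)/(\vartheta*\rho_\eps)$, started from $\phi\,dx$, define plans with uniform constants. These fields converge to $b$ in $L^1$. Approximating $b$ in $L^1$ by continuous fields, as in \cite{Amb}, shows that any weak limit $\pi$ of the plans is concentrated on integral curves of $b$.

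The chain rule for $d_y$, with $y$ in a countable dense set, shows that a.e.\ curve is $1$-Lipschitz for $d$. If $U$ is small, it thus stays in $\{\zeta=1\}$, and $u(\gamma_t)=u(\gamma_0)-t$. As $u\ge0$, this gives $u\ge T$ on $\operatorname{supp}\phi$. Since $T$ and $\phi$ are arbitrary, $u\ge d_p$ near $0$. Conversely, $u\le d_p$ there, because $u(p)=0$ and $|\nabla u|_g\le1$. After shrinking $U$, independently of $p$, all curves stay where $u=d_p$. This proves everything except the geodesic equation.

Let $Y$ be smooth with $Y(0)=v$ and $Y(T)=0$, and put $D_s:=d_p(\gamma_0+sv)-d_p(\gamma_0)$. For each $s$ and a.e.\ $\gamma$, the chain rule for $d_p$ along $\gamma+sY$ gives $(T+D_s)^2\le2T\cE(\gamma+sY)$. As $\cE(\gamma)=T/2$, this reads
\begin{equation}\label{eq:calib}
D_s+\frac{D_s^2}{2T}\le\cE(\gamma+sY)-\cE(\gamma).
\end{equation}
Take $v=0$. For each Borel set $Z$ of curves, $s\mapsto\int_Z\cE(\gamma+sY)\,d\pi$ is then minimal at $0$. We may differentiate under the integral, since this is true for $g_\eps$ and the derivatives converge locally uniformly in $s$. Varying $Z$, and $Y$ in a countable dense set, we find that a.e.\ curve is a weak solution of $\frac d{dt}(g\dot\gamma)=\frac12\partial g(\dot\gamma,\dot\gamma)$. Since $g\circ\gamma\in H^1$, we get $\gamma\in H^2$ and the stated equation.
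\end{proof}

From now on $U$ also has $d$-diameter less than $\varpi^k/2$. For Lipschitz $u$ and constant $v$, let $\Hess u(v,v)$ be the distribution $\partial_v^2u-du(\Gamma(v,v))$.

\begin{Proposition}[Hessian comparison]\label{prop:hess}
Assume $\sec\ge k$, and let $u=d_p$ with $p\in U$. Then $\Hess u\le\ct_k(u)(g-du^2)$ on $U\setminus\{p\}$.
\end{Proposition}

\begin{proof}
Take $T,\phi,\pi$ as in Lemma \ref{lem:plan}, a Borel set $Z$ of curves, and $Y$ with $Y(0)=v$, $Y(T)=0$. Write $\gamma^s:=\gamma+sY$. For the metric $g_\eps$, the second variation formula is
\[
\frac{d^2}{ds^2}\cE(\gamma^s)=\int_0^T\Big(|\nabla_tY|^2-\cR(Y,\dot\gamma^s)-\big\langle\Gamma(Y,Y),\ddot\gamma^s+\Gamma(\dot\gamma^s,\dot\gamma^s)\big\rangle\Big)dt-\langle\Gamma(v,v),\dot\gamma^s_0\rangle,
\]
where $\nabla_tY=\dot Y+\Gamma(\dot\gamma^s,Y)$. Bound the curvature term by Lemma \ref{lem:moll} and integrate over $Z$. The curves $\gamma^s$, $|s|\le1$, form plans with a common constant. Moreover, $\ddot\gamma\in L^2(\pi\otimes dt)$, $\Gamma_\eps\to\Gamma$ in $L^2_\loc$ and $e_\eps\to0$ in $L^1$. Hence the resulting upper bounds, which are continuous in $s$, converge uniformly for small $s$. At $s=0$ we have the geodesic equation. We also have $\dot\gamma_0=-\nabla u(\gamma_0)$ a.e., because both sides of $\dot\gamma_t=-\nabla u(\gamma_t)$ are continuous into $L^1(\pi)$. For the metric $g$ we therefore obtain
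\[
\limsup_{s\to0}\int_Z\frac{\cE(\gamma^s)+\cE(\gamma^{-s})-2\cE(\gamma)}{s^2}\,d\pi\le\int_Z\big(I_\gamma(Y)+du(\Gamma(v,v))(\gamma_0)\big)\,d\pi,
\]
where $I_\gamma(Y):=\int_0^T(|\nabla_tY|_g^2-k|Y\wedge\dot\gamma|_g^2)\,dt$.

Let $Y_1,Y_2,\dots$ be smooth and $H^1$-dense among the fields with these boundary values. Partition the curves according to which of $Y_1,\dots,Y_N$ minimizes $I_\gamma$. Apply the last inequality and \eqref{eq:calib} on each piece, sum, and let $N\to\infty$. By monotone convergence,
\[
\big\langle\Hess u(v,v)+T^{-1}du(v)^2,\phi\big\rangle\le\int\inf_iI_\gamma(Y_i)\,d\pi .
\]
For a.e.\ $\gamma$ we have $\Gamma\circ\gamma\in L^2$. So $I_\gamma$ is continuous on $H^1$, parallel transport along $\gamma$ exists in $H^1$ and preserves $g$, and $\dot\gamma$ is parallel. Let $v^\top,v^\perp$ be the parallel extensions of the components of $v$ tangent and normal to $\dot\gamma_0$. The field $(1-t/T)v^\top+\frac{\sn_k(T-t)}{\sn_k(T)}v^\perp$ has index $T^{-1}du(v)^2+\ct_k(T)(|v|_g^2-du(v)^2)$, evaluated at $\gamma_0$. Thus $\Hess u\le\ct_k(T)(g-du^2)$ on $U\cap\{u>T\}$. Finer and finer partitions of unity allow us to replace $T$ by $u$.
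\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Call a unit speed geodesic $\gamma$ in $U$ \emph{good} if $f:=\md_k\circ d_p\circ\gamma$ satisfies $f''+kf\le1$ distributionally for every $p\in U$. It suffices to check this for a countable dense set of $p$. The property passes to subarcs and to uniform limits.

Let $\pi$ be a plan from Lemma \ref{lem:plan} directed towards a point $q$, with $q$ and $\operatorname{supp}\phi$ so close to $0$ that the curves stay in a compact subset of $U$. Fix $p\in U$, and put $u:=d_p$, $u_\eps:=u*\rho_\eps$ and $H:=du\circ\Gamma+\ct_k(u)(g-du^2)\in L^1(U)$. Outside $B_{2\eps}(p)$, Proposition \ref{prop:hess} gives
\[
(u_\eps\circ\gamma)''\le(H*\rho_\eps)(\dot\gamma,\dot\gamma)-du_\eps(\Gamma(\dot\gamma,\dot\gamma)).
\]
The right side converges in $L^1(\pi\otimes dt)$. Hence for a.e.\ $\gamma$ the function $y:=u\circ\gamma$ satisfies $y''\le\ct_k(y)(1-y'^2)$ on $\{y>0\}$, that is, $f''+kf\le1$ there. The function $y$ has at most one zero, and $f'$ tends to $0$ there, so the inequality holds throughout. Thus a.e.\ curve is good. Let $\operatorname{supp}\phi$ shrink to a point $x$ and $T\uparrow d(x,q)$. By Arzel\`a--Ascoli, any two points near $0$ are joined by a good geodesic.

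The usual derivation of \eqref{eq:CBB} needs only these geodesics. They satisfy point-on-side comparison. By Alexandrov's lemma, the angle between two good geodesics with a common origin exists and dominates the comparison angle, and adjacent angles sum to at most $\pi$. Given distinct $x_0,\dots,x_3$ near $0$, take $z$ close to $x_0$ in the interior of a good geodesic $[x_0x_1]$, and join $z$ to $x_2,x_3$ by good geodesics. The angles $\alpha_{ij}$ at $z$ between $[zx_i]$ and $[zx_j]$ satisfy
\[
\alpha_{12}+\alpha_{23}+\alpha_{31}\le(\alpha_{12}+\alpha_{20})+(\alpha_{03}+\alpha_{31})\le2\pi .
\]
This gives \eqref{eq:CBB} with $z$ in place of $x_0$, and we let $z\to x_0$.
\end{proof}

\subsection{Upper curvature bounds}

Let $\mathcal A$ be the set of Borel measures $\mu$ on $\R^n$ with $\mu(B_r(x))\le r^2$ for all $x$ and $r$. We say that $\Gamma$ has \emph{vanishing oscillation on surfaces} if $M$ is covered by charts in which
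\begin{equation}\label{eq:VO}
\lim_{\eps\to0}\ \sup_{\mu\in\mathcal A}\int_K(\osc_\eps\Gamma)^2\,d\mu=0\qquad\text{for all compact }K.
\end{equation}
This clearly holds if $g\in C^1$.

\begin{Theorem}[Distributional upper bounds imply locally $\CAT$]\label{thm:upper}
Let $g$ be a continuous Geroch--Traschen metric with $\sec\le k$. Then $(M,d_g)$ is locally $\CAT(k)$ in each of the following cases:
\begin{enumerate}
\item $n=2$;
\item $g$ is locally H\"older continuous and $\Gamma$ has vanishing oscillation on surfaces;
\item $g\in W^{s,p}_\loc$, where $s\ge1$, $1<p<\infty$, $sp>n$ and $(s-1)p\ge n-2$.
\end{enumerate}
\end{Theorem}

By Sobolev embedding, a metric in $W^{s,p}_\loc$ with $s\ge1$ and $sp>n$ is automatically H\"older continuous and of class $H^1_\loc$.

We need two known results. The first is Alexandrov's isoperimetric inequality \cite[\S2.2]{BZ}: a Riemannian disc with area $A$, Gauss curvature $\kappa$ and piecewise smooth boundary of length $\ell$ satisfies
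\begin{equation}\label{eq:iso}
\ell^2\ge\Big(4\pi-2\int(\kappa-k)_+\Big)A-kA^2 .
\end{equation}
For the second, let $\delta_X(\ell)$ be the supremum, over Lipschitz loops of length at most $\ell$ in $X$, of the infimal area of a Lipschitz filling disc. Let $\delta_k$ be this function for the model plane. Stadler and Wenger \cite{SW} proved the following stable form of a theorem of Lytchak and Wenger \cite{LW}. Suppose that $0<r_0\le2\varpi^k$, $\tau_j\to0$, and complete length spaces $X_j$ satisfy $\delta_{X_j}\le(1+\tau_j)\delta_k+\tau_j$ on $(0,r_0)$. Then closed balls of radius at most $r_0/4$ in any ultralimit of the $X_j$ are $\CAT(k)$.

\begin{Lemma}\label{lem:discs}
There is $a_0=a_0(k)>0$ with the following property. If $D_j$ are compact smooth Riemannian discs of area at most $a_0$ and $\omega_j:=\int_{D_j}(\kappa-k)_+\to0$, then closed balls of radius $a_0$ in any ultralimit of the $D_j$ are $\CAT(k)$.
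\end{Lemma}

\begin{proof}
Put $r_0:=\min(1,\varpi^k)$ and $b_j:=1-\omega_j/2\pi$, and choose $a_0\le r_0/4$ with $ka_0\le\pi$. On $[0,2\varpi^k)$, $\delta_k(\ell)$ is the least nonnegative root $A$ of $\ell^2=4\pi A-kA^2$. This function is convex and vanishes at $0$, so it is superadditive. For large $j$, \eqref{eq:iso} shows that a simple polygonal loop in $D_j$ of length $\ell<r_0$ bounds area at most $b_j\delta_k(\ell/b_j)$. Any Lipschitz loop can be deformed, with arbitrarily small area and increase of length, into an interior polygonal loop in general position. The latter splits into finitely many simple loops. Hence $\delta_{D_j}(\ell)\le b_j\delta_k(\ell/b_j)\le\delta_k(\ell)+o(1)$, uniformly on $(0,r_0)$, and \cite{SW} applies.
\end{proof}

Every smooth Jordan curve $c$ in $(\R^n,g_\eps)$ bounds a disc $f_\eps$ of least area among maps of class $H^1\cap C^0$ with weakly monotone boundary values. It is a conformal branched minimal immersion, smooth up to the boundary \cite{Mor,HH}. Comparison with a cone bounds its area by $C\operatorname{length}(c)^2$. Let $\mu_\eps$ be the image in $\R^n$ of its area measure.

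\begin{Lemma}\label{lem:growth}
Let $n\ge3$ and let $g$ be H\"older continuous. If $c\subset B_{1/2}$ is short enough, then $f_\eps$ has image in $\overline{B_1}$, and $\mu_\eps(B_r(x))\le C_cr^2$ for all $x,r$, with $C_c$ independent of $\eps$.
\end{Lemma}

\begin{proof}
Let $\alpha$ be the H\"older exponent. Suppose that in coordinates $y$ on $\{|y|<R\}$ the metric $g_\eps$ differs from the Euclidean one by at most $C|y|^\alpha$, and that $c$ either misses this ball or is a diameter of it. Let $m(r)$ be the Euclidean area of $f_\eps$ in $\{|y|<r\}$, with multiplicity. Compose $f_\eps$ with $y\mapsto\chi(|y|)y/|y|$, where $\chi$ is continuous, vanishes on $[0,r-\tau]$, is affine on $[r-\tau,r]$ and is the identity beyond $r$. This gives an admissible disc. Comparing areas and letting $\tau\to0$, we find
\[
m(r)\le(1+Cr^\alpha)\tfrac r2\,m'(r)\qquad\text{for a.e.\ }r<R.
\]
Since $m$ is nondecreasing, integration yields $m(r)/r^2\le Cm(t)/t^2$ for $r\le t\le R$.

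At points of $c$, such coordinates exist with $R$ and $C$ depending on $c$ but not on $\eps$. This proves the growth bound for balls centered on $c$, and hence for balls whose radius is at least a fixed multiple of the distance from their center to $c$. At $x\notin c$ use affine coordinates, with $R$ comparable to $\min(1,\operatorname{dist}(x,c))$ and $C$ independent of $c$. This gives the bound for the remaining balls. It also shows that an immersed point of the disc outside $B_1$ would force the area to be at least $1/C$, which is impossible for short $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We first treat (i) and (ii). Let $x_1,\dots,x_4$ be distinct points sufficiently near $0$. We construct discs $D_j$ as in Lemma \ref{lem:discs}, each with four marked points, whose limits $y_1,\dots,y_4$ satisfy
\begin{equation}\label{eq:major}
d(y_i,y_l)\ge d(x_i,x_l),\qquad\text{with equality if }l\equiv i+1\pmod 4.
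\end{equation}
If $n=2$, take a fixed small closed disc about $0$ with the metrics $g_{1/j}$, and use Lemma \ref{lem:moll}.

If $n\ge3$, general position gives a smooth Jordan curve through $x_1,\dots,x_4$, in this order, whose four arcs have $g$-lengths within $1/j$ of $d(x_i,x_{i+1})$. Keep this curve fixed and write $f_\eps^*g_\eps=\sigma|dz|^2$ on the closed unit disc. Away from the branch points, the Gauss equation and Lemma \ref{lem:moll} bound the curvature of this metric by $k+e_\eps\circ f_\eps$. For $\tau>0$ we have $\Delta\log(\sigma+\tau)\ge\frac\sigma{\sigma+\tau}\Delta\log\sigma$ where $\sigma>0$. So the smooth metric $(\sigma+\tau)|dz|^2$ satisfies
\[
\int(\kappa-k)_+\le\int e_\eps\,d\mu_\eps+2\pi|k|\tau .
\]
By Lemma \ref{lem:growth}, \eqref{eq:VO} and the continuity of $g$, the right side is less than $1/j$ for suitable $\eps,\tau<1/j$. Let $D_j$ be this disc, marked at the boundary points mapped to the $x_i$. The map $f_\eps\colon D_j\to(\R^n,g_\eps)$ is $1$-Lipschitz, and the lengths of the four boundary arcs tend to $d(x_i,x_{i+1})$. This proves \eqref{eq:major}.

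Now let $x_3$ lie on a geodesic $[x_2x_4]$. By Lemma \ref{lem:discs}, the $y_i$ lie in a $\CAT(k)$ ball. By \eqref{eq:major} and the triangle inequality, $y_1y_2y_4$ has the same side lengths as $x_1x_2x_4$, and $y_3$ is the corresponding point of $[y_2y_4]$. Hence $d(x_1,x_3)\le d(y_1,y_3)$ is at most the model distance. So point-on-side comparison holds for all triangles near $0$, and small metric balls about $0$ are convex and $\CAT(k)$.

It remains to verify \eqref{eq:VO} in case (iii) with $n\ge3$. We may assume $p\ge2$, since for $p<2$ the metric lies in $H^{s'}_\loc$ for some $s'>n/2$. As $sp>n$, the composition and multiplication theorems \cite{RS} give $\Gamma\in W^{s-1,p}_\loc$. After a cutoff, let $\Gamma=\sum_{j\ge0}\Gamma^j$ be a Littlewood--Paley decomposition. Then $c_j:=2^{j(n-2)/p}\|\Gamma^j\|_p\to0$. For $\mu\in\mathcal A$, Fubini's theorem gives
\[
\|\osc_\eps\Gamma^j\|^p_{L^p(\mu)}\le C\eps^{2-n}\|\Gamma^j\|_p^p=C(2^j\eps)^{2-n}c_j^p .
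\]
We also have $|\partial\Gamma^j|^p\le C2^{jp}\,\beta_j*|\Gamma^j|^p$ with $\beta_j(x):=2^{jn}(1+2^j|x|)^{-n-1}$, and $\beta_j*\mu\le C2^{j(n-2)}$. Poincar\'e's inequality thus gives $\|\osc_\eps\Gamma^j\|_{L^p(\mu)}\le C2^j\eps\,c_j$. Altogether,
\[
\|\osc_\eps\Gamma\|_{L^p(\mu)}\le C\sum_j\min\{2^j\eps,(2^j\eps)^{(2-n)/p}\}\,c_j\longrightarrow0,
\]
uniformly in $\mu$. Since $p\ge2$ and $\mu(K)$ is uniformly bounded, \eqref{eq:VO} follows.
\end{proof}

\subsection{Examples}\label{sec:examples}

Let $n\ge3$. Our first example, a warped product of the kind studied in \cite{AB}, shows that the condition $(s-1)p\ge n-2$ is sharp. On $\R^{n-2}_x\times S^2$ consider
\[
g=|dx|^2+(1+|x|)^2g_{S^2}.
\]
This metric is locally Lipschitz, and lies in $W^{s,p}_\loc$ whenever $(s-1)p<n-2$. Replace $1+|x|$ by the smooth convex function $f_\tau=1+\sqrt{|x|^2+\tau^2}$. By the curvature formula for warped products, the resulting metrics have sectional curvature at most $1-|\nabla f_\tau|^2=\tau^2/(|x|^2+\tau^2)$, which tends to $0$ in $L^1_\loc$. They converge to $g$ locally uniformly and in $H^1_\loc$, so \eqref{eq:R} gives $\sec\le0$ for $g$. On the other hand, the projection onto $\{0\}\times S^2$ is a $1$-Lipschitz retraction. Thus the unit sphere embeds isometrically, and the space is not locally $\CAT(k)$ for any $k<1$.

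For Lipschitz metrics some local upper bound survives \cite[Thm.\ 3.12]{EKOV}. Our second example has $\sec\le0$ and lies in $W^{1,p}$ for all $p<\infty$, but is not even variably $\CAT$. Let $g=e^{2w}|dz|^2$ with $w\in C^0\cap H^1$. By \eqref{eq:R}, $\sec\le0$ is equivalent to
\begin{equation}\label{eq:conf}
\Delta_\Pi w+|\nabla_{\Pi^\perp}w|^2\ge0\qquad\text{for all $2$-planes }\Pi\subset\R^n,
\end{equation}
where the subscripts indicate the directions of Euclidean differentiation. This condition is preserved by $H^1$-limits and, by Kato's inequality, by the maximum of two functions.

Choose distinct points $z_i\ne0$ in $B_{1/20}$ with $z_i\to0$, and on this ball put
\[
w_0(z):=\sum_{i\ge1}2^{-i}|z-z_i|\log(1/|z-z_i|).
\]
At radius $r$, the Hessian of $|z|\log(1/|z|)$ has the simple eigenvalue $-1/r$, and its other eigenvalues are $(\log(1/r)-1)/r$. Hence $\Delta_\Pi w_0\ge0$. Next choose $o_i$ with $|z_i-o_i|=1/i$, and let $v_i(z):=\max\{0,-2\log(i|z-o_i|)\}$. Both entries of the maximum define flat metrics, so $v_i$ satisfies \eqref{eq:conf}. For $e^{2v_i}|dz|^2$, the radial projection onto the sphere $\{|z-o_i|=1/i\}$, of curvature $i^2$, is $1$-Lipschitz.

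Since $(w_0(z)-w_0(z_i))/|z-z_i|\to+\infty$ as $z\to z_i$, there are disjoint balls about the $z_i$, of radii less than $2^{-i-1}$, and numbers $0<\tau_i<2^{-i}$, such that $w_0>w_0(z_i)+\tau_i+v_i$ on their boundaries. In the $i$-th ball, replace $w_0$ by $\max\{w_0,w_0(z_i)+\tau_i+v_i\}$. There $|\nabla v_i|\le4i$, so these modifications converge in every $W^{1,p}$, $p<\infty$, to a function $w$ satisfying \eqref{eq:conf}. Near $z_i$, $w-v_i$ is a constant that is bounded uniformly in $i$. Every neighborhood of $0$ therefore contains isometrically embedded spherical caps of arbitrarily large curvature.

\section{From Alexandrov bounds to distributional bounds}\label{sec:converse}

\begin{Theorem}[Alexandrov bounds imply distributional bounds]\label{thm:converse}
Let $g$ be a continuous Geroch--Traschen metric. If $(M,d_g)$ is locally $\CBB(k)$, then $\sec\ge k$. If it is locally $\CAT(k)$, then $\sec\le k$.
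\end{Theorem}

\begin{Remark}[The role of continuity]
For $n\ge3$ the first assertion fails without continuity. Segments have zero $H^1$-capacity, so there is $f\in H^1_\loc(\R^n)$ with $1\le f\le2$ which equals $1$ near each segment with rational endpoints, but not almost everywhere. The distance of $g=f|dx|^2$ is Euclidean. Thus $|\nabla d_p|_g=f^{-1/2}$, and Lemma \ref{lem:plan} rules out every distributional lower bound.
\end{Remark}

The proof compares $d^2$ with the energy of straight segments, which is linear in $g$. Put
\[
E(x,y):=\int_0^1g_{x+t(y-x)}(y-x,y-x)\,dt,\qquad\Theta:=E-d^2\ge0 .
\]

\begin{Proposition}\label{prop:defect}
Under either hypothesis of Theorem \ref{thm:converse}, there are a ball $U$ about $0$ and a constant $C$ such that for all compact $K\subset U$,
\[
\limsup_{r\to0}\ r^{-n-4}\int_K\int_{B_r(x)}\Theta(x,y)\,dy\,dx\le C\int_K|\partial g|^2 .
\]
\end{Proposition}

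\begin{proof}[Proof in the $\CBB$ case]
Let $U$ lie in a small comparison region. For $x\in K$ and $y\in B_r(x)$, let $c$ be the segment and $\gamma$ a measurably chosen geodesic from $x$ to $y$, both parametrized on $[0,1]$. Let $N$ be the maximal function of the restriction of $|\partial g|$ to the $Cr$-neighborhood of $K$, with $C$ large. As $g$ is continuous, the inequality $|g(z)-g(z')|\le C|z-z'|(N(z)+N(z'))$, see \cite{Haj}, holds at all points of these curves. Put $\xi:=\gamma-c$. Then
\[
d(x,y)^2=E(x,y)+\int_0^1\Big((g_\gamma-g_c)(\dot\gamma,\dot\gamma)+2g_c(\dot c,\dot\xi)+g_c(\dot\xi,\dot\xi)\Big)dt .
\]
For a.e.\ $(x,y)$ we can integrate the middle term by parts. Since $|\dot c|,|\dot\gamma|\le Cr$,
\[
\Theta(x,y)\le Cr^2\|\xi\|_\infty\int_0^1\big(N(c_t)+N(\gamma_t)\big)dt-C^{-1}\|\xi\|_\infty^2\le Cr^4\int_0^1\big(N(c_t)^2+N(\gamma_t)^2\big)dt .
\]
For $t\ge1/2$ and fixed $x$, triangle comparison shows that $y\mapsto\gamma_t$ is injective with a uniformly Lipschitz inverse. Hence $\int_{B_r(x)}N(\gamma_t)^2dy\le C\int_{B_{Cr}(x)}N^2$. For $t\le1/2$, exchange $x$ and $y$. The same applies to $c_t$. The double integral of $\Theta$ is thus at most $Cr^{n+4}\int N^2$, and the maximal theorem concludes the proof.
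\end{proof}

\begin{proof}[Proof in the $\CAT$ case]
Here geodesics may concentrate, and we use convexity instead. Let $U$ lie in a convex $\CAT(k)$ neighborhood of diameter less than $\varpi^k/2$.

\emph{Step 1: For $p\in U$, the function $u=d_p$ satisfies $\Hess u\ge0$ on $U\setminus\{p\}$.} Let $\Phi_\tau$ move each point the distance $\tau$ along its geodesic to $p$, stopping at $p$. These maps form a semigroup and are $1$-Lipschitz by comparison. The fields $Y_\tau:=(\mathrm{id}-\Phi_\tau)/\tau$ are uniformly bounded. At a differentiability point of $u$, any limit $Y$ of $Y_\tau$ as $\tau\to0$ has $|Y|_g=1=du(Y)$. Hence $Y_\tau\to Y:=\nabla u$ a.e., and $|Y|_g=1$.

Fix a closed Euclidean ball $Q\subset U\setminus\{p\}$. Choose a Borel set $Z\subset Q$ that $\Phi_\tau$ maps bijectively onto $\Phi_\tau(Q)$. Let $J_t$ be the absolute Riemannian Jacobian of $\Phi_t$, and put $\theta:=1_ZJ_\tau$. For $t\le\tau$, the semigroup property shows that $\Phi_t$ is injective on $Z$ and that $J_\tau\le J_t\le1$. By the area formula, for small $\tau$ and smooth $F$,
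\[
\int_Q\theta\,|F\circ\Phi_\tau-F|\le C\int_0^\tau\int_ZJ_t\,|\partial F|\circ\Phi_t\;dx\,dt\le C\tau\int_U|\partial F| .
\]
The outer inequality extends to continuous $F\in H^1$ by mollification. By Brouwer's theorem, $\Phi_\tau(Q)$ contains the concentric ball whose radius is smaller by $C\tau$. Since $\int\theta\,d\mathrm{vol}_g=\mathrm{vol}_g(\Phi_\tau(Q))$, we get $\int_Q(1-\theta)\le C\tau$. Continuity of $F$ now gives
\[
\int_Q|F\circ\Phi_\tau-F|\le C\tau\int_U|\partial F|+o(\tau).
\]
Apply this to $F=g-g_\eps$, use dominated convergence for $g_\eps$, and let $\eps\to0$. For $G_\tau:=g\circ\Phi_\tau-g$ we obtain $G_\tau/\tau\to-\partial_Yg$ in $L^1(Q)$. As $G_\tau\to0$ uniformly, also $|G_\tau|^2/\tau\to0$ in $L^1(Q)$.

For constant $v$, the contraction property says that $|v-\tau\partial_vY_\tau|^2_{g\circ\Phi_\tau}\le|v|_g^2$ a.e. Expand the left side and absorb the term $2\tau G_\tau(v,\partial_vY_\tau)$ in the quadratic one. This gives
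\[
G_\tau(v,v)-2\tau g(v,\partial_vY_\tau)\le C|G_\tau|^2|v|^2 .
\]
Divide by $\tau$, write $g(v,\partial_vY_\tau)=\partial_v(g(v,Y_\tau))-(\partial_vg)(v,Y_\tau)$, and let $\tau\to0$. We obtain
\[
\partial_v^2u\ge(\partial_vg)(v,Y)-\tfrac12(\partial_Yg)(v,v)=g(\Gamma(v,v),Y).
\]

\emph{Step 2: A version of Schur's bow lemma.} Fix a Euclidean unit vector $v$. By Fubini's theorem, the last inequality holds along a.e.\ line parallel to $v$, for all $p$ in a countable dense subset of $U$. We may assume that the line avoids this subset and that $g$ is absolutely continuous on it. Let $c\colon[0,\ell]\to U$ be a segment of the line with $\dot c=v$. Along $c$ put
\[
\sigma:=|v|_g,\qquad y:=1-u'/\sigma\in[0,2],\qquad b:=\int_0^\ell|\partial g|\,dt .
\]
Since $\sigma\sigma'=g(\Gamma(v,v),v)$ and $|Y-u'\sigma^{-2}v|_g^2=y(2-y)$, we have, as measures,
\[
y'\le-\sigma^{-1}g\big(\Gamma(v,v),Y-u'\sigma^{-2}v\big)\le C|\partial g|\sqrt y .
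\]
For a.e.\ $t_0$ this implies $\operatorname{ess\,sup}_{(t_0,\ell)}y\le2y(t_0)+Cb^2$. Averaging over $t_0\in(0,\tau)$ gives
\[
\int_0^\ell\sigma y\,dt\le C\frac\ell\tau\int_0^\tau\sigma y\,dt+C\ell b^2 .
\]
As $p\to c_0$, the integral $\int_0^t\sigma y$ tends to $\int_0^t\sigma-d(c_0,c_t)$. By continuity of $g$, this is $o(t)$ as $t\to0$. Letting first $p\to c_0$ and then $\tau\to0$, we get $\int_0^\ell\sigma-d(c_0,c_\ell)\le C\ell b^2$. Moreover, $E(c_0,c_\ell)-(\int_0^\ell\sigma)^2\le C\ell^2b^2$, since $\sigma$ varies by at most $Cb$. Hence
\[
\Theta(c_0,c_\ell)\le C\ell^2b^2\le C\ell^4\fint_0^\ell|\partial g|^2(c_t)\,dt
\]
for a.e.\ segment in $U$. Integrating over the endpoints proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Put $\iota:=1$ in the $\CBB$ case and $\iota:=-1$ in the $\CAT$ case. Let $O$ be a relatively compact open subset of the set of linearly independent pairs $(v,w)$. In each case we find a linear expression $\cQ$ in the values of a symmetric function on four points near $x$ such that, as $r\to0$,
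\begin{equation}\label{eq:Q}
\cQ(d^2)\le-\iota kr^4|v\wedge w|^2_{g(x)}+o(r^4),\qquad\cQ(E)=-\iota r^4L(v,w)+O(r^5).
\end{equation}
Both hold uniformly on $O$, the first locally uniformly in $x$ and the second as distributions in $x$. For the second we use Taylor's formula in the form
\begin{equation}\label{eq:taylor}
E(x+ra,x+rb)=\Big(r^2+r^3\partial_m+r^4\big(\tfrac12\partial_m^2+\tfrac1{24}\partial_e^2\big)\Big)g(e,e)+O(r^5),
\end{equation}
where $e=b-a$ and $m=(a+b)/2$.

\emph{Lower bounds.} Let $x_1=x+rv$, $x_2=x+rw$, $x_3=x-r(v+w)$, and
\[
\cQ(F):=\sum_{i<j}F(x_i,x_j)-3\sum_iF(x,x_i).
\]
Put $\ell_i:=d(x,x_i)$ and $\theta_{ij}:=\tilde\measuredangle(x;x_i,x_j)$. By \eqref{eq:CBB}, the $\theta_{ij}$ can be increased to angles in $[0,\pi]$ with sum $2\pi$. These are the angles between three planar vectors of lengths $\ell_i$. Squaring their sum gives $\sum\ell_i^2+2\sum_{i<j}\ell_i\ell_j\cos\theta_{ij}\ge0$. By continuity of $g$, each $\ell_i^2\ell_j^2\sin^2\theta_{ij}$ equals $r^4|v\wedge w|_g^2+o(r^4)$. Summing \eqref{eq:cos} over the three pairs gives the first part of \eqref{eq:Q}.

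\emph{Upper bounds.} Let $x_1,\dots,x_4$ be $x+rv$, $x+rw$, $x-rv$, $x-rw$, indexed cyclically, and
\[
\cQ(F):=\tfrac34\Big(F(x_1,x_3)+F(x_2,x_4)-\sum_iF(x_i,x_{i+1})\Big).
\]
By continuity of $g$, the midpoint $z$ of $[x_1x_3]$ is $x+o(r)$. For $i=2,4$, comparison gives $\tilde\measuredangle(z;x_i,x_1)+\tilde\measuredangle(z;x_i,x_3)\ge\pi$. So by \eqref{eq:cos},
\[
d(x_i,x_1)^2+d(x_i,x_3)^2\ge2d(x_i,z)^2+\tfrac12d(x_1,x_3)^2-\tfrac{2k}3r^4|v\wedge w|_g^2+o(r^4).
\]
Add these two inequalities and use $2d(x_2,z)^2+2d(x_4,z)^2\ge d(x_2,x_4)^2$. This again gives the first part of \eqref{eq:Q}.

In both cases, inserting \eqref{eq:taylor} into $\cQ$ cancels the terms of order $r^2$ and $r^3$. The terms of order $r^4$ add up to $\iota\big(\frac12\partial_v^2g(w,w)+\frac12\partial_w^2g(v,v)-\partial_v\partial_wg(v,w)\big)=-\iota L(v,w)$. This proves \eqref{eq:Q}.

Now $\cQ(E)-\cQ(d^2)=\cQ(\Theta)\le\sum_{i<j}\Theta(x_i,x_j)$. Integrate over $O$ and against a test function $\phi(x)\ge0$. Each $x_i-x_j$ is $r$ times a surjective linear function of $(v,w)$. So Proposition \ref{prop:defect} applies after a change of variables, once the small translates of $\phi$ are majorized by a step function close to $\phi$. Since also $|\cR-L|\le C_O|\partial g|^2$ on $O$, we obtain
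\begin{equation}\label{eq:crude}
\iota\int_OS(v,w)\,dv\,dw\ge-C_O|\partial g|^2\qquad\text{as distributions near }0.
\end{equation}

It remains to remove the error term. For this we use that \eqref{eq:crude} holds locally in \emph{every} smooth chart. The expression $S(v,w)$ is a polynomial of degree four in $(v,w)$, and the functionals $\int_O$ span the dual of the space of polynomials of degree at most four. Hence \eqref{eq:crude} shows that the coefficients of $S$ are Radon measures. Write $S=S^a\,dx+S^s$ for the Lebesgue decomposition. The right side of \eqref{eq:crude} is absolutely continuous, so shrinking $O$ gives $\iota S^s(v,w)\ge0$ for all $v,w$.

Let $x_0$ be a Lebesgue point of $S^a$ and an $L^2$-Lebesgue point of $\Gamma$. Introduce the smooth coordinates
\[
y=x-x_0+\tfrac12\Gamma_{x_0}(x-x_0,x-x_0).
\]
In them, the averages of $|\Gamma|^2$, and hence of $|\partial g|^2$, over small balls about $y=0$ tend to zero. The tensor $S^a$ has the same Lebesgue value as before, because $dy=dx$ at $x_0$. Averaging the absolutely continuous part of \eqref{eq:crude} in this chart gives $\iota\int_OS^a_{x_0}(v,w)\,dv\,dw\ge0$ for every $O$. Thus $\iota S^a(v,w)\ge0$ a.e., and $\iota S(v,w)\ge0$ as a distribution for all $v,w$.
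\end{proof}

\section{Conclusion \& outlook}\label{sec:outlook}

Theorems \ref{thm:lower} and \ref{thm:converse} show that a continuous Geroch--Traschen metric satisfies $\sec\ge k$ if and only if it is locally $\CBB(k)$. Theorems \ref{thm:upper} and \ref{thm:converse} give the corresponding equivalence for upper bounds on surfaces, for $C^1$-metrics, and in the sharp range $(s-1)p\ge n-2$ of Sobolev classes with $s\ge1$ and $sp>n$. In particular, \cite[Conj.\ 4.1]{EKOV} holds. For general continuous Geroch--Traschen metrics in dimension $n\ge3$, the local $\CAT(k)$ condition is strictly stronger than $\sec\le k$.

We have not decided whether $\sec\le k$ implies the local $\CAT(k)$ condition for continuous metrics in $W^{s,p}_\loc$ when $n\ge3$ and $(s-1)p\ge n-2$, but $sp\le n$. Such metrics need not be H\"older continuous, which Lemma \ref{lem:growth} requires. The most natural case is $C^0\cap H^{n/2}_\loc$, since the implication holds in $H^s_\loc$ for $s>n/2$ and fails for $s<n/2$.

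\end{document}
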